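\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\Ex}{\mathcal{E}x}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cs}{\mathbb{C}^{\ast}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\dQuot}{\mathbf{Quot}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Quot}{Quot}
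\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ob}{Ob}

\title[The Quot formula for families of curves]{A short proof of the Quot formula\\ for families of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Toda's semiorthogonal decomposition for derived Quot schemes of zero-dimensional quotients on a family of curves. We define window categories by the weights of fibers, and show that the Hall product which adds $k$ points has a left adjoint which deletes $k$ zeros from each weight. One application of Bott's theorem then decomposes the windows globally. The window theorem needed to return to Quot schemes follows from the same decomposition.
\end{abstract}

\maketitle

\section{Introduction}

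\subsection{Quot schemes of points on a curve}
Let $\eE$ be a vector bundle of rank $r$ on a smooth complex projective curve $C$. Its quotients of length $d$ form a smooth projective variety $\Quot_C(\eE,d)$, a one-dimensional relative of the Grassmannian. The class of this variety in the Grothendieck ring can be expressed through symmetric products of $C$~\cite{BFP}. Toda lifted that expression to derived categories.

\begin{thm}[{\cite[Theorem~1.1]{Toda}}]\label{intro:curve}
The category $D^b(\Quot_C(\eE,d))$ has a semiorthogonal decomposition with one summand
\[
D^b(\Sym^{d_1}(C)\times\cdots\times\Sym^{d_r}(C))
\]
for each $(d_1,\ldots,d_r)\in\Z_{\ge0}^r$ of sum $d$, in decreasing lexicographic order.
\end{thm}

\subsection{The Quot formula for families}
Let $\cC\to S$ be a smooth projective family of curves over a smooth quasi-projective scheme, and put $S_k=\Sym^k(\cC/S)$. Let $\eE$ be a coherent sheaf on $\cC$ of rank $r$ and homological dimension at most one, and put $\hH=\eE xt^1_{\cC}(\eE,\oO_{\cC})$. The relative Quot schemes of $\eE$ and $\hH$ carry quasi-smooth derived structures, recalled in Subsection~\ref{subsec:dquot}. The aim of this paper is a simpler proof of Toda's general formula, which contains Theorem~\ref{intro:curve}.

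\begin{thm}[{\cite[Theorem~1.2]{Toda}}]\label{intro:main}
The category $D^b(\dQuot_{\cC/S}(\eE,d))$ has a semiorthogonal decomposition with one summand
\[
D^b\bigl(S_{d_1}\times_S\cdots\times_S S_{d_r}\times_S
\dQuot_{\cC/S}(\hH,d-d_1-\cdots-d_r)\bigr)
\]
for each $(d_1,\ldots,d_r)\in\Z_{\ge0}^r$ of sum at most $d$, in decreasing lexicographic order.
\end{thm}

\subsection{Decomposition of window categories}
Resolve $\eE$ by a map $\eE^{-1}\to\eE^0$ of vector bundles of ranks $b$ and $a$. As in~\cite{Toda}, Koszul duality turns the derived categories of the two Quot schemes into categories of factorizations on two open substacks of one smooth stack $\nN(d)$. This stack has points given by sums of $d$ skyscraper sheaves, and the fiber of a factorization at such a point is a representation of $\Gm^d$. For an interval $I\subset\Z$, let $\W_I(d)$ consist of the factorizations for which all these representations have weights in $I^d$. The whole proof rests on the next statement, where the subscript $S_k$ denotes base change.

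\begin{thm}[Theorem~\ref{thm:step}]\label{intro:step}
For $c\ge b$, Hall products give a semiorthogonal decomposition
\[
\W_{[0,c]}(d)=\bigl\langle \W_{[1,c]}(d-k)_{S_k} : k=d,d-1,\ldots,0\bigr\rangle .
\]
\end{thm}

We prove it by filtering $\W_{[0,c]}(d)$ by the number of zeros allowed in a weight. The left adjoint of the $k$-th Hall product deletes $k$ zeros, so its kernel on the $k$-th step of the filtration is the preceding step. Full faithfulness, semiorthogonality and generation therefore follow together from the computation of one fiber.

Theorem~\ref{intro:step} is then used twice. First, its summands with $k>0$ vanish on the open substack belonging to $\hH$. Together with the cohomology of line bundles on $\mathbb{P}^{b-1}$, this identifies a window of $b$ integers with $D^b(\dQuot_{\cC/S}(\hH,d))$. By symmetry, a window of $a$ integers is $D^b(\dQuot_{\cC/S}(\eE,d))$. Second, $r=a-b$ applications of the theorem lead from the larger window to the smaller one.

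\subsection{Relation to earlier work}
In relative dimension zero, the Quot formula was conjectured by Jiang~\cite{Jiang} and proved by Toda~\cite{TodaGr}; see Jiang--Zong~\cite{JZ} for a recent approach through flag correspondences and their adjoints. Marian--Negu\c{t}~\cite{MN} obtained a decomposition as in Theorem~\ref{intro:curve} from a categorical action of a shifted quantum loop group. For Theorem~\ref{intro:main}, the only earlier proof we know is that of~\cite{Toda}.

We keep from~\cite{Toda} the stack $\nN(d)$ with its potential and symmetry, the use of Koszul duality, and the Hall products, which go back to~\cite{Pad}. Theorem~\ref{intro:step} is a global form of~\cite[Proposition~3.11]{Toda}, and Lemma~\ref{lem:bott} is a shorter form of the estimate in~\cite[Proposition~3.8]{Toda}. The rest of that proof treats the framed one loop quiver using the window theorems of~\cite{HL,BFK} and the magic windows of~\cite{HLS}. It then passes to quivers with several vertices and to factorizations on formal fibers, and globalizes by means of a $\Theta$-stratification, a further window theorem and a local-to-global argument. All these steps disappear here. Apart from the basic formalism of factorizations and of moduli of torsion sheaves, we use only Koszul duality, the excess intersection formula, and the formulas of Cauchy and Bott.

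Several devices below are borrowed. Weight conditions on fibers and weight filtrations on attracting loci are standard in window theory~\cite{HL,BFK}, and decompositions by Hall induction are developed in~\cite{SVdB,BPT}. Moving a window by objects supported on the unstable locus appears in~\cite{Seg,DS}. Lemma~\ref{lem:descent} adapts Kempf's descent criterion, in the form given by Nevins~\cite{Nev}. On fibers, our left adjoint is the classical truncation functor for polynomial representations~\cite{Green}.

\subsection{Notation and conventions}
We work over $\mathbb{C}$. Points are $\mathbb{C}$-points, and functors between triangulated categories are derived. We describe moduli stacks and their morphisms on points; the same descriptions apply to flat families. In a semiorthogonal decomposition, morphisms from right to left vanish. An interval $[m,n]$ is a set of integers, and is empty if $n=m-1$. For a partition $\lambda$, we write $\ell(\lambda)$ for its number of rows, $\lambda^t$ for its transpose and $\Sch_\lambda$ for its Schur functor.

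\section{Preliminaries}

\subsection{Factorizations}\label{subsec:MF}
Let $\xX$ be the quotient stack of a smooth quasi-projective scheme by a reductive group. Suppose given a commuting action of an auxiliary group $\Cs$, and a function $w$ on $\xX$ of weight one. Thus $w$ is a section of the tautological line bundle $L$ on $[\xX/\Cs]$. A factorization is a pair of maps $F^0\to F^1\to F^0\otimes L$ of coherent sheaves on $[\xX/\Cs]$, both of whose compositions are $w$. We write $\MF(\xX)$ for their homotopy category modulo the thick subcategory generated by totalizations of short exact sequences. If $\Cs$ acts trivially, then $\MF(\xX)=D^b(\xX)$.

We use the usual formalism of pull-back, proper push-forward and base change~\cite{EP,PV,HirA}. Every factorization has a finite locally free resolution. For $F$ locally free, $\Hom^{\ast}(F,G)$ is the hypercohomology of the complex $\hH om(F,G)$ on $[\xX/\Cs]$. Dualizing $F$, with a sign on one of its two maps, gives an anti-autoequivalence $F\mapsto F^\vee$. Two further facts will be needed.

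\begin{enumerate}
\item[(a)] At a point $z$ with $w(z)=0$, the fiber $F|_z$ is a $2$-periodic complex of representations of $\Aut(z)$. The set $\Supp(F)$ of such points with $H^{\ast}(F|_z)\ne0$ is closed and $\Cs$-invariant, and it is empty only if $F=0$. Indeed, a locally free $F$ is locally contractible near any point outside $\Supp(F)$, so empty support makes $\hH om(F,F)$ exact.
\item[(b)] Restriction to a $\Cs$-invariant open substack is the Verdier quotient by its kernel; see~\cite[Section~1.10]{EP} and~\cite[Proposition~2.25]{HirB}.
\end{enumerate}

\subsection{Koszul duality}
The following theorem is due to Isik and Shipman~\cite{Isik,Ship}. For the version stated here, in which the section need not be regular, see~\cite[Proposition~4.8]{HirB} and~\cite{TodaDT}, and also~\cite[\S2.2.4]{Liu}.

\begin{thm}\label{thm:koszul}
Let $s$ be a section of a vector bundle $E$ on a smooth quasi-projective scheme, with derived zero locus $\mathbf{Z}$. Give the total space of $E^\vee$ the fiberwise scaling action and the function $w(y,u)=\langle u,s(y)\rangle$. Then $D^b(\mathbf{Z})\simeq\MF(E^\vee)$.
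\end{thm}

\subsection{A computation on Grassmannians}
Let $\dim V=n$, and let $U$ and $Q$ be the tautological subbundle and quotient bundle on the Grassmannian $\Gr(k,V)$ of $k$-dimensional subspaces. Put $\rho=(n-1,\ldots,1,0)$. Bott's theorem~\cite[Section~4.1]{Wey} computes $H^{\ast}(\Sch_\gamma Q\otimes\Sch_\alpha U)$ for non-increasing integer sequences $\gamma$ and $\alpha$. It is zero if $(\gamma,\alpha)+\rho$ has a repeated entry. Otherwise it is one copy of $\Sch_\lambda V$, where $\lambda+\rho$ is the decreasing rearrangement of $(\gamma,\alpha)+\rho$.

\begin{lem}\label{lem:bott}
Let $0\le b\le c$, and let $\beta$ be a partition with exactly $n-k$ rows and at most $c$ columns. The representation
\[
H^{\ast}\Bigl(\Gr(k,V),\ \Sch_\beta Q\otimes{\textstyle\bigwedge^j}\bigl(U\otimes(Q^\vee\oplus\oO^{\oplus b})\bigr)\Bigr)
\]
is $\Sch_\beta V$ for $j=0$. For $j>0$, it is a sum of representations $\Sch_\lambda V$, where $\lambda$ is a partition with more than $n-k$ rows and at most $c$ columns.
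\end{lem}

\begin{proof}
The case $j=0$ is part of Bott's theorem. For $j>0$, Cauchy's formula writes the exterior power as the sum of $\Sch_\alpha U\otimes\Sch_{\alpha^t}(Q^\vee\oplus\oO^{\oplus b})$ over partitions $\alpha$ of $j$ with $\alpha_1\le n-k+b$ and $1\le\ell(\alpha)\le k$. Fix $\alpha$ and put $m=\ell(\alpha)$. The weights of $\Sch_\beta Q$ have entries in $[1,c]$, and those of $\Sch_{\alpha^t}(Q^\vee\oplus\oO^{\oplus b})$ have entries in $[-m,0]$. So we must consider $\Sch_\gamma Q\otimes\Sch_\alpha U$ with all $\gamma_i\in[1-m,c]$.

The last $k-m$ entries of $(\gamma,\alpha)+\rho$ are $k-m-1,\ldots,0$, and all the others lie in $[k-m+1,\,c+n-1]$. If the entries are distinct, sorting them and subtracting $\rho$ gives a partition with exactly $n-k+m$ rows and at most $c$ columns.
\end{proof}

\section{Decomposition of window categories}

\subsection{The stack of triples}
In this section $\phi\colon\eE^{-1}\to\eE^0$ is any map of vector bundles on $\cC$, of ranks $b$ and $a$ respectively. We assume neither that $\phi$ is injective nor that $a\ge b$. Its dual is written $\phi^\vee\colon\eE_0\to\eE_1$.

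Let $\mM(d)$ be the stack of sheaves $P$ of length $d$ on the fibers of $\cC\to S$. It is smooth over $S$, and is the quotient of an open subscheme of $\Quot_{\cC/S}(\oO^{\oplus d},d)$ by $\GL_d$. Its closed points are the sums of skyscraper sheaves. The Hilbert--Chow morphism $\mM(d)\to S_d$ is, locally on $S_d$, a base change of the characteristic polynomial $[\mathfrak{gl}_d/\GL_d]\to\mathbb{A}^d$. So it is flat, and its direct image functor is exact, preserves coherence and sends $\oO$ to $\oO$. These properties survive base change.

Put $P^\vee=\eE xt^1(P,\omega_{\cC/S})$. This is an exact duality on sheaves of finite length, and $\Hom(E,P)$ is dual to $\Hom(E^\vee,P^\vee)$ for each vector bundle $E$. Following~\cite{Toda}, let $\nN(d)$ be the vector bundle over $\mM(d)$ which classifies triples
\[
(P,u,v),\qquad u\colon\eE^0\to P,\qquad v\colon\eE_1\to P^\vee .
\]
The auxiliary group $\Cs$ scales $u$, and the potential is
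\[
w=\langle u\circ\phi,v\rangle=\langle u,v\circ\phi^\vee\rangle .
\]
For $0\le k\le d$ we also use the stack
\[
\zZ_k=\mM(k)\times_S\nN(d-k),
\]
with the action and the potential of its second factor. We denote the sheaves in the two factors by $P'$ and $P''$. Note that $\zZ_0=\nN(d)$.

Since $S_k$ is smooth and quasi-projective, all our constructions and results apply to the pull-back of $(\cC,\phi)$ to $S_k$. We indicate this by a subscript, as in $\nN(d)_{S_k}=S_k\times_S\nN(d)$.

\subsection{Window subcategories}
Let $x_1,\ldots,x_d$ be points of one fiber of $\cC\to S$, not necessarily distinct. They define a \emph{split point} $z$ of $\zZ_k$ by
\[
P'=\oO_{x_1}\oplus\cdots\oplus\oO_{x_k},\qquad
P''=\oO_{x_{k+1}}\oplus\cdots\oplus\oO_{x_d},\qquad u=v=0 .
\]
Scaling the summands gives a maximal torus $\Gm^d$ of $\Aut(z)$, which is a product of general linear groups. For $F\in\MF(\zZ_k)$, let
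\[
\wt(F)\subset\Z^d
\]
be the set of characters which occur in $H^{\ast}(F|_z)$ for some split point $z$. It is finite, because split points form a family of finite type. For $k=0$, it is invariant under permutations.

\begin{lem}\label{lem:nak}
If $\wt(F)=\emptyset$, then $F=0$.
\end{lem}

\begin{proof}
Starting from any point of $\Supp(F)$, scale $u$ to zero. Then scale $v$ to zero, using $(P'',0,v)\cong(P'',0,tv)$ for $t\ne0$. Finally degenerate $P'$ and $P''$ to sums of skyscraper sheaves. By fact (a), the resulting split point lies in $\Supp(F)$. So $\wt(F)=\emptyset$ forces $\Supp(F)=\emptyset$, and $F=0$.
\end{proof}

For an interval $I$, we define the triangulated subcategory
\[
\W_I(d)=\{F\in\MF(\nN(d)) : \wt(F)\subset I^d\}.
\]
For $d=0$ this is the whole category, even if $I$ is empty. Tensoring with the line bundle $\det H^0(P)$ takes $\W_I(d)$ onto $\W_{I+1}(d)$, and $F\mapsto F^\vee$ takes it onto $\W_{-I}(d)$.

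The scalar automorphisms $t$ of $P'$ act on every sheaf on $\zZ_k$. Hence each factorization on $\zZ_k$ is a finite sum $F=\bigoplus_jF_j$, where $t$ acts on $F_j$ by $t^j$. We call $j$ the \emph{level}. The weights of $F_j$ are the weights $\chi$ of $F$ with $\chi_1+\cdots+\chi_k=j$.

\subsection{The Hall product and its left adjoint}
Let $\Ex_k$ classify a triple $(P,u,v)\in\nN(d)$ together with an exact sequence $0\to P'\to P\to P''\to0$, such that $P'$ has length $k$ and $v$ factors through $(P'')^\vee\subset P^\vee$. There are morphisms
\[
\nN(d)\xleftarrow{\ p\ }\Ex_k\xrightarrow{\ q\ }\zZ_k\xrightarrow{\ h\ }\nN(d-k)_{S_k},
\]
all compatible with $\Cs$ and $w$. The map $p$ forgets the sequence. It factors through a closed immersion $\iota$ into the Grassmann bundle $\Gr(k,H^0(P))$ over $\nN(d)$, so it is projective. The map $q$ retains $P'$ and the triple induced on $P''$, and direct sum defines a section $\sigma$ of $q$. The map $h$ is the Hilbert--Chow morphism on the first factor.

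Over $\zZ_k$, let $R$ be the kernel of the surjection $\eE^0\oplus(H^0(P'')\otimes\oO)\to P''$; it is locally free. By pushout, a map $R\to P'$ is the same as an extension $P$ of $P''$ by $P'$ with a lift of this surjection to $P$. Forgetting the lift on the second summand gives
\[
\Ex_k=[A/B],\qquad A=\Hom(R,P'),\qquad B=\Hom(H^0(P'')\otimes\oO,P').
\]
Here $A$ and $B$ are vector bundles of level one on $\zZ_k$, and $B$ acts by translations. So $\Ex_k$ is smooth over $S$, and $q_{\ast}\oO$ is the Chevalley--Eilenberg complex $\Sym(A^\vee)\otimes\bigwedge^\bullet B^\vee$. In particular,
\begin{equation}\label{eq:neg}
\text{the cone of }\oO\to q_{\ast}\oO\text{ has only negative levels.}
\end{equation}
We define the Hall product $\Phi_k$ and a functor $\Psi_k$ in the opposite direction by
\[
\Phi_k=p_{\ast}q^{\ast}h^{\ast}\colon\MF(\nN(d-k)_{S_k})\to\MF(\nN(d)),
\qquad
\Psi_k=h_{\ast}\sigma^{\ast}p^{\ast}.
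\]

\begin{lem}\label{lem:descent}
The functor $h^{\ast}$ is fully faithful, and $\wt(h^{\ast}G)=\{0\}^k\times\wt(G)$. If $F\in\MF(\zZ_k)$ has weights in $\{0\}^k\times\Z^{d-k}$, then $h^{\ast}h_{\ast}F\cong F$.
\end{lem}

\begin{proof}
The functors $h^{\ast}$ and $h_{\ast}$ act termwise, and $h_{\ast}h^{\ast}=\mathrm{id}$. The formula for weights is immediate. For the last assertion, replace $F$ by the cone of $h^{\ast}h_{\ast}F\to F$. Then $h_{\ast}F=0$, and we must show that $F=0$.

Fix a split point $z$ of $\nN(d-k)$, lying over $s\in S$. The restriction $K$ of $F$ to $\mM(k)_s\times\{z\}$ is a bounded complex of coherent sheaves, since $\Cs$ acts trivially there. By base change $h_{\ast}K=0$, so by exactness $h_{\ast}$ kills every cohomology sheaf of $K$. Suppose that $K\ne0$. Let $T$ be its top nonzero cohomology sheaf, and let $P'$ be a closed point in the support of $T$. The ordinary fiber of $T$ at $P'$ is the top cohomology of $K|_{P'}$. By the assumption on weights, it is a nonzero trivial representation of $\Aut(P')$. It is thus a quotient sheaf of $T$ with nonzero direct image, which contradicts $h_{\ast}T=0$. Hence $K=0$ for every $z$, and Lemma~\ref{lem:nak} gives $F=0$.
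\end{proof}

\begin{prop}\label{prop:adj}
Let $F\in\MF(\nN(d))$ have weights in $\Z_{\ge0}^d$. Then $h^{\ast}\Psi_kF\cong(\sigma^{\ast}p^{\ast}F)_0$, and
\begin{equation}\label{eq:delete}
\wt(\Psi_kF)=\{\chi\in\Z^{d-k} : (0,\ldots,0,\chi)\in\wt(F)\}.
\end{equation}
Moreover $\Hom(F,\Phi_kG)\cong\Hom(\Psi_kF,G)$, naturally in $F$ and in $G\in\MF(\nN(d-k)_{S_k})$.
\end{prop}

\begin{proof}
Take $F$ and $G$ locally free, and put $E=\sigma^{\ast}p^{\ast}F$, so that $\wt(E)=\wt(F)$. Then $E_j\cong0$ for $j<0$ by Lemma~\ref{lem:nak}, and the weights of $E_0$ are the weights of $F$ which begin with $k$ zeros. Since $h_{\ast}E=h_{\ast}E_0$, the first two assertions follow from Lemma~\ref{lem:descent}.

Pushing out an extension along multiplication by $t\in\mathbb{A}^1$ on $P'$ defines a morphism $[\mathbb{A}^1/\Gm]\times\Ex_k\to\Ex_k$, compatible with $\Cs$ and $w$. At $t=1$ it is the identity. At $t=0$ it is $\sigma q$, with $\Gm$ scaling $P'$. By the Rees construction, the pull-back of $p^{\ast}F$ along this morphism is a finite filtration of $p^{\ast}F$ with factors $q^{\ast}E_j$.

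For $j\ge0$, the complex $\hH om(E_j,h^{\ast}G)$ has level $-j\le0$. Sheaves of nonzero level have no cohomology, so by \eqref{eq:neg} and the projection formula the map
\[
q^{\ast}\colon\Hom^{\ast}(E_j,h^{\ast}G)\to\Hom^{\ast}(q^{\ast}E_j,q^{\ast}h^{\ast}G)
\]
is bijective. Its inverse is $\sigma^{\ast}$. The filtration now shows that the arrow in
\[
\Hom(F,\Phi_kG)=\Hom(p^{\ast}F,q^{\ast}h^{\ast}G)\xrightarrow{\ \sigma^{\ast}\ }
\Hom(E,h^{\ast}G)=\Hom(E_0,h^{\ast}G)
\]
is bijective. The last group is $\Hom(\Psi_kF,G)$ by Lemma~\ref{lem:descent}.
\end{proof}

\subsection{Fibers of Hall products}
The following is the one computation on which the decomposition depends.

\begin{prop}\label{prop:fiber}
Let $c\ge b$ and $G\in\W_{[1,c]}(d-k)_{S_k}$. Then every weight of $\Phi_kG$ lies in $[0,c]^d$ and has at most $k$ zero entries. Moreover the counit $\Psi_k\Phi_kG\to G$ is an isomorphism.
\end{prop}

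\begin{proof}
Take $G$ locally free and put $F=q^{\ast}h^{\ast}G$. Fix a split point $z=(P,0,0)$ of $\nN(d)$, and write $P=\bigoplus_xV_x\otimes\oO_x$ with distinct points $x$. The scheme-theoretic fiber of $p$ over $z$ is
\[
Y=\coprod_{\sum k_x=k}\ \prod_x\Gr(k_x,V_x),
\]
with tautological bundles $U_x$ and $Q_x$. Choose a local coordinate and frames of $\eE^0$, $\eE^{-1}$ at each $x$. A first order deformation of $z$ on the fixed curve then consists of maps
\[
V_x\to V_x,\qquad \mathbb{C}^a\to V_x,\qquad V_x\to\mathbb{C}^b,
\]
which deform the action of the coordinate, $u$ and $v$ respectively. It lifts to $\Ex_k$ at the point $(U_x)\in Y$ exactly when the first map preserves $U_x$ and the third kills $U_x$, for every $x$. As both stacks are smooth over $S$, the cokernel of the differential of $p$ along $Y$ is
\[
\Ob=\bigoplus_x\hH om(U_x,Q_x\oplus\oO^{\oplus b}).
\]

Let $\Gr_z$ be the fiber over $z$ of the Grassmann bundle containing $\Ex_k$. By base change, $(p_{\ast}F)|_z=\RG((\iota_{\ast}F)|_{\Gr_z})$. Now $\Ex_k$ and $\Gr_z$ are smooth, and meet in the smooth scheme $Y$ with excess bundle $\Ob$. The excess intersection formula~\cite[Appendix~A]{CKS} gives $\mathcal{T}or_j(\oO_{\Ex_k},\oO_{\Gr_z})=\bigwedge^j\Ob^\vee$. Restrict a locally free resolution of $\iota_{\ast}F$ to $\Gr_z$, and take its canonical truncations. This gives a finite $\Aut(P)$-equivariant filtration of $(p_{\ast}F)|_z$ with factors
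\begin{equation}\label{eq:factors}
\RG\bigl(Y,\ F|_Y\otimes{\textstyle\bigwedge^j}\Ob^\vee\bigr)[j],\qquad j\ge0,
\end{equation}
in which the projection to the factor $j=0$ is restriction to $Y$.

The map $hq$ sends the component of $Y$ indexed by $(k_x)$ to a single split point. The fiber of $G$ there is a complex of representations of a reductive group, so it is isomorphic to its cohomology, whose weights lie in $[1,c]^{d-k}$. On this component, $F|_Y$ is therefore a sum of shifts of bundles $\bigotimes_x\Sch_{\beta_x}Q_x$, with each $\beta_x$ as in Lemma~\ref{lem:bott}. By that lemma and the K\"unneth formula, the component contributes to \eqref{eq:factors} only representations $\bigotimes_x\Sch_{\lambda_x}V_x$ in which each $\lambda_x$ is a partition with at most $c$ columns, and
\begin{equation}\label{eq:rows}
\ell(\lambda_x)\ge\dim V_x-k_x\ \text{ for all }x,\quad\text{strictly for some $x$ if }j>0 .
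\end{equation}
A weight of $\Sch_\lambda V$ has entries in $[0,\lambda_1]$, and at least $\ell(\lambda)$ of them are nonzero. This proves the first assertion.

In particular Proposition~\ref{prop:adj} applies to $\Phi_kG$, and the counit is defined. By Lemmas~\ref{lem:nak} and~\ref{lem:descent}, we may test it after pulling back to a split point of $\zZ_k$. Such a point over $z$ gives decompositions $V_x=V_x'\oplus V_x''$, and a point $y=(V_x')\in Y$. By the construction of the adjunction, the map to be tested is the level zero part of the evaluation map
\[
(p_{\ast}F)|_z\to\RG(Y,F|_Y)\to F|_y .
\]
The level zero part of $\bigotimes_x\Sch_{\lambda_x}V_x$ is $\bigotimes_x\Sch_{\lambda_x}V_x''$, which vanishes unless $\ell(\lambda_x)\le\dim V_x''$ for all $x$. Since $\sum_x\dim V_x''=d-k$, it follows from \eqref{eq:rows} that only $j=0$ and the component containing $y$ contribute. There, evaluation is a sum of shifts of the projections $\bigotimes_x\Sch_{\beta_x}V_x\to\bigotimes_x\Sch_{\beta_x}V_x''$, and these are isomorphisms in level zero.
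\end{proof}

\subsection{Semiorthogonal decomposition}

\begin{thm}\label{thm:step}
Let $c\ge b$. Each $\Phi_k$ is fully faithful on $\W_{[1,c]}(d-k)_{S_k}$, and
\[
\W_{[0,c]}(d)=\bigl\langle\Phi_d\W_{[1,c]}(0)_{S_d},\ \ldots,\ \Phi_1\W_{[1,c]}(d-1)_{S_1},\ \W_{[1,c]}(d)\bigr\rangle .
\]
\end{thm}

\begin{proof}
Let $\mathcal{A}_k\subset\W_{[0,c]}(d)$ consist of the objects all of whose weights have at most $k$ zero entries. Thus $\mathcal{A}_d=\W_{[0,c]}(d)$ and $\mathcal{A}_0=\W_{[1,c]}(d)$. For $k\ge1$, formula \eqref{eq:delete} shows that $\Psi_k$ restricts to a functor
\[
\Psi_k\colon\mathcal{A}_k\to\W_{[1,c]}(d-k)_{S_k}.
\]
Its kernel is $\mathcal{A}_{k-1}$, by the same formula, Lemma~\ref{lem:nak} and the permutation invariance of weights. By Propositions~\ref{prop:adj} and~\ref{prop:fiber}, it has the right adjoint $\Phi_k$, with invertible counit. So $\Phi_k$ is fully faithful, all morphisms from $\mathcal{A}_{k-1}$ to its image vanish, and the cone of the unit $F\to\Phi_k\Psi_kF$ lies in $\mathcal{A}_{k-1}$. That is, $\mathcal{A}_k=\langle\Phi_k\W_{[1,c]}(d-k)_{S_k},\mathcal{A}_{k-1}\rangle$.
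\end{proof}

\section{The Quot formula}

\subsection{Derived Quot schemes}\label{subsec:dquot}
The scheme $\Quot_{\cC/S}(\eE^0,d)$ of surjections $u\colon\eE^0\to P$ is smooth and projective over $S$. On it, $u\circ\phi$ is a section of the vector bundle with fibers $\Hom(\eE^{-1},P)$. Let $\dQuot(\phi,d)$ be the derived zero locus of this section. Its formation commutes with base change. When $\phi$ is a resolution of $\eE$, the cokernel of $\phi^\vee$ is $\hH$, and the derived schemes in Theorem~\ref{intro:main} are by definition~\cite[Section~4.2]{Toda}
\[
\dQuot_{\cC/S}(\eE,d)=\dQuot(\phi,d),\qquad
\dQuot_{\cC/S}(\hH,d)=\dQuot(\phi^\vee,d).
\]

For now $\phi$ remains arbitrary. Let $N^-\subset\nN(d)$ be the open substack where $v$ is surjective. It is the vector bundle over $\Quot_{\cC/S}(\eE_1,d)$ with fibers $\Hom(\eE^0,P)=\Hom(\eE_0,P^\vee)^\vee$, and $w=\langle u,v\circ\phi^\vee\rangle$. Theorem~\ref{thm:koszul} gives
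\begin{equation}\label{eq:koszul}
\MF(N^-)\simeq D^b(\dQuot(\phi^\vee,d)).
\end{equation}

\subsection{The window theorem}
Let $\kK$ be the kernel of the restriction $\MF(\nN(d))\to\MF(N^-)$. Fix an interval $I$ consisting of $b$ integers.

\begin{lem}\label{lem:narrow}
We have $\W_I(d)\cap\kK=0$.
\end{lem}

\begin{proof}
Suppose that $F\ne0$ lies in the intersection. Choose $z=(P,u,v)\in\Supp(F)$ for which the image $T$ of $v$ has maximal length. Since $F\in\kK$, we have $T\ne P^\vee$. Scale $u$ to zero, degenerate $P^\vee$ to $T\oplus(P^\vee/T)$, and degenerate $P^\vee/T$ to a sum of skyscraper sheaves. By fact (a), we may thus assume that $u=0$ and $P^\vee=T\oplus\oO_x\oplus T'$.

The kernel $K$ of $v$ is a vector bundle of rank $b$ on the curve. For $\xi\in\Hom(K,\oO_x)\cong\mathbb{A}^b$, push out the sequence $0\to K\to\eE_1\to T\to0$ along $\xi$. We obtain an extension $T_\xi$ of $T$ by $\oO_x$, and a map $v_\xi\colon\eE_1\to T_\xi$ which is surjective for $\xi\ne0$. The triples $((T_\xi\oplus T')^\vee,0,v_\xi)$ define a morphism
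\[
f\colon[\mathbb{A}^b/\Gm]\to\nN(d),\qquad f(0)=z,
\]
where $\Gm$ scales the summand $\oO_x^\vee$ of $P$, and so acts on $\mathbb{A}^b$ with weight $-1$. As $u=0$, the object $f^{\ast}F$ lies in $D^b([\mathbb{A}^b/\Gm])$. By the choice of $z$, its support is exactly the origin.

By Lemma~\ref{lem:nak}, the pull-back of $F$ along the direct sum map $\zZ_1\to\nN(d)$ has only levels in $I$. So the $\Gm$-weights of $H^{\ast}(F|_z)$ lie in $I$. For $b=0$ this is already a contradiction. For $b>0$, it shows that the minimal graded free resolution of $f^{\ast}F$ involves only $b$ consecutive line bundles $\oO(i)$. The Ext groups between these are the same on $[\mathbb{A}^b/\Gm]$ and on its open substack $\mathbb{P}^{b-1}$. Hence $f^{\ast}F$ has the same endomorphisms as its restriction to $\mathbb{P}^{b-1}$, which is zero. This contradicts $f^{\ast}F\ne0$.
\end{proof}

\begin{prop}\label{prop:window}
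The restriction $\W_I(d)\to\MF(N^-)$ is an equivalence.
\end{prop}

\begin{proof}
For an interval $J\supset I$, put $\overline{\W}_J=\W_J(d)/(\W_J(d)\cap\kK)$. Let $J'$ be obtained from $J$ by adding one integer at either end. We claim that $\W_J(d)$ has a semiorthogonal complement in $\W_{J'}(d)$ which is contained in $\kK$. For the lower end this is Theorem~\ref{thm:step} with $c=\lvert J\rvert$, twisted by a power of $\det H^0(P)$, because for $k>0$ the image of $p$ misses $N^-$. For the upper end, apply $F\mapsto F^\vee$, which preserves $\kK$.

By the claim, $\overline{\W}_J\to\overline{\W}_{J'}$ is an equivalence. Any finite set of factorizations lies in some $\W_J(d)$, so $\MF(\nN(d))/\kK$ is the filtered colimit of the categories $\overline{\W}_J$. Therefore $\overline{\W}_I\to\MF(\nN(d))/\kK$ is an equivalence. Its source is $\W_I(d)$ by Lemma~\ref{lem:narrow}, and its target is $\MF(N^-)$ by fact (b).
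\end{proof}

\begin{cor}\label{cor:two}
If $I$ and $J$ are intervals of $b$ and $a$ integers respectively, then
\[
\W_I(d)\simeq D^b(\dQuot(\phi^\vee,d)),\qquad \W_J(d)\simeq D^b(\dQuot(\phi,d)).
\]
\end{cor}

\begin{proof}
The first equivalence combines Proposition~\ref{prop:window} with \eqref{eq:koszul}. For the second, note that $[\nN(d)/\Cs]$ classifies a line $L$, a sheaf $P$, and maps $u\colon\eE^0\to P\otimes L$ and $v\colon\eE_1\to P^\vee$. The rule
\[
(L,P,u,v)\mapsto(L,(P\otimes L)^\vee,v,u)
\]
identifies it with the corresponding stack for $\phi^\vee$, and preserves $L$ and $w$. It sends split points to split points and inverts their tori $\Gm^d$. So it identifies $\W_J(d)$ with the category $\W_{-J}(d)$ for $\phi^\vee$. The source of $\phi^\vee$ has rank $a$, and we conclude by the first equivalence for $\phi^\vee$.
\end{proof}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem~\ref{intro:main}]
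Let $\phi$ be a resolution of $\eE$, so that $r=a-b$. For $1\le i\le r$ we have $a-i\ge b$. Theorem~\ref{thm:step} with $c=a-i$, twisted by $(\det H^0(P))^{i-1}$, therefore gives for every $n\ge0$
\[
\W_{[i-1,a-1]}(n)=\bigl\langle\W_{[i,a-1]}(n-d_i)_{S_{d_i}} : d_i=n,n-1,\ldots,0\bigr\rangle .
\]
Apply this for $i=1,\ldots,r$ in turn, at the $i$-th step over the base $S_{d_1}\times_S\cdots\times_SS_{d_{i-1}}$. We obtain
\[
\W_{[0,a-1]}(d)=\bigl\langle\W_{[r,a-1]}(d-d_1-\cdots-d_r)_{S_{d_1}\times_S\cdots\times_SS_{d_r}}\bigr\rangle,
\]
with the tuples $(d_1,\ldots,d_r)$ in decreasing lexicographic order. The intervals $[0,a-1]$ and $[r,a-1]$ consist of $a$ and $b$ integers. Corollary~\ref{cor:two} identifies the left side with $D^b(\dQuot_{\cC/S}(\eE,d))$, and the summands with those in the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:curve}]
Take $S=\operatorname{Spec}\mathbb{C}$ and $\eE^{-1}=0$. Then $\dQuot(\phi,d)=\Quot_C(\eE,d)$, while $\dQuot(\phi^\vee,n)$ is a point for $n=0$ and is empty for $n>0$.
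\end{proof}

\end{document}
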